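\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\DPr}{DPr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\newcommand{\pel}{Pe{\l}\-czy\'{n}\-ski}
\numberwithin{equation}{section}

\begin{document}

\title[Factoring subspaces out of Daugavet spaces]{Which subspaces can be factored out of a space with the Daugavet property?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B04; secondary 46B03, 46B25}
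\keywords{Daugavet property, quotient, poor subspace, renorming, $M$-embedded space, three-space problem for $L_1$}

\begin{abstract}
We show that the Daugavet property passes from $X$ to $X/Z$, for every $X$ containing a given Banach space $Z$, if and only if $Z$ is reflexive. Up to isomorphism much more survives. If $X$ is a separable space with the Daugavet property, and $Z$ either contains no copy of $\ell_1$ or embeds into the dual of an $M$-embedded space, then $X/Z$ is isomorphic to a space with the Daugavet property. Thus the isomorphic form of a question of \pel\ has a positive answer for all subspaces of $L_1$ with an unconditional basis. We also prove that if a Banach space contains $L_1$, then so does its quotient over any copy of $\ell_1$. Hence the kernel in Talagrand's counterexample to the three-space problem for $L_1$ cannot be taken isomorphic to $\ell_1$.
\end{abstract}

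\maketitle

\section{Introduction}

A Banach space $X$ has the \emph{Daugavet property}, in symbols $X\in\DPr$, if
$$
\|\Id+T\|=1+\|T\|
$$
for all rank-one operators $T$ on $X$. The basic examples are $C[0,1]$ and $L_1=L_1[0,1]$. The property has strong isomorphic consequences. Such a space contains $\ell_1$, fails the Radon--Nikod\'ym property (RNP) and does not embed into a space with an unconditional basis \cite{KSSW}.

Shvidkoy \cite{Shv} proved that $X/Z\in\DPr$ if $X\in\DPr$ and $Z\subset X$ is reflexive, and it has been asked repeatedly how far reflexivity can be relaxed. \pel\ asked whether the RNP suffices when $X=L_1$; see \cite{KKW}. Kadets, Shepelska and Werner \cite{KShW} found a counterexample with $Z$ isomorphic to $\ell_1$. They called $Z$ \emph{poor} in $X$ if $X/\tilde Z\in\DPr$ for all subspaces $\tilde Z\subset Z$. They went on to ask whether subspaces without copies of $\ell_1$ are poor, and whether, as Shvidkoy had also asked, one can factor out subspaces with a separable dual. Hamad \cite{H1} answered both questions negatively by means of a M\"untz space in $C[0,1]$ that is isomorphic to $c_0$. He also found a non-poor copy of $\ell_1$ in every separable space with the Daugavet property \cite{H2}.

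These examples leave two problems. Is there any non-reflexive space that can always be factored out? And does the quotient lose only the Daugavet equation, or also the isomorphic structure that comes with it? We settle the first problem, and the second one for a large class of subspaces which includes all those just mentioned. Recall that $Y$ is \emph{$M$-embedded} if $Y^{***}=Y^*\oplus_1Y^\perp$. Among the duals of such spaces are $\ell_1$, all $\ell_1$-sums of reflexive spaces, the trace class and, up to isomorphism, the Hardy space $H^1$ \cite[Section~III.1]{HWW}. Our results are the following.

\begin{itemize}
\item[(A)] A Banach space $Z$ is reflexive if and only if $X/Z\in\DPr$ for every $X\in\DPr$ containing $Z$ isometrically. For separable $Z$ it is enough to test $X=C[0,1]$ (Theorem~\ref{thA}).
\item[(B)] Let $X\in\DPr$ be separable, and let $Z\subset X$ either contain no copy of $\ell_1$ or embed isomorphically into the dual of an $M$-embedded space. Then $X/Z$ has an equivalent norm with the Daugavet property (Theorem~\ref{thB}). This applies to $L_1/E$ whenever $E\subset L_1$ has an unconditional basis (Corollary~\ref{corU}).
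\item[(C)] If a Banach space $X$ contains a copy of $L_1$ and $Z\subset X$ embeds isomorphically into $\ell_1$, then $X/Z$ contains a copy of $L_1$ (Theorem~\ref{thC}).
\end{itemize}

Statement (C) belongs to the three-space problem for $L_1$. Talagrand \cite{Tal} constructed $E\subset L_1$ such that neither $E$ nor $L_1/E$ contains $L_1$. His $E$ is isomorphic to an $\ell_1$-sum of spaces each of which is isomorphic to $\ell_1$. By (C), the isomorphism constants in such an example cannot stay bounded. In the positive direction, Bourgain \cite{B83} proved that $L_1$ embeds into $L_1/H^1$ for the natural position of $H^1$. In (B) and (C) nothing is assumed about the position of $Z$. This is the difficulty, since even in $L_1$ a copy of $\ell_1$ need not be complemented \cite{B81}.

The proof of (A) extends the argument of \cite{H1} from M\"untz spaces to all non-reflexive spaces. For (B) we rely on Hamad's recent criterion for Daugavet renormings \cite{H3}, from which the case without copies of $\ell_1$ follows quickly. Statements (A) and (C) do not depend on that criterion. The main new ingredient, used in the other case of (B) and in (C), is a way of extending functionals from $Z$ to $X$. We keep only a minimal compact set of extensions. On this set the restriction map is almost open, so one can localise an extension and still prescribe the ``tail'' of its restriction. We do not obtain a characterisation of the spaces $Z$ for which (B) or (C) holds.

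The paper is organised as follows. Section~2 collects the tools. Sections~3 and~4 contain the proofs of (A) and (B). Section~5 is devoted to $L_1$ and to the proof of (C), and Section~6 lists some questions.

All spaces are real, complex ones being regarded as real, and subspaces are closed. We write $B_X$ and $S_X$ for the unit ball and the unit sphere, $q\colon X\to X/Z$ for the quotient map, and we identify $(X/Z)^*$ with $Z^\perp$. Bounded subsets of dual spaces carry the weak$^*$ topology.

\section{Some tools}

The first lemma is a known form of the Daugavet property; cf.\ \cite{KSSW,Shv}.

\begin{lemma}\label{lemD}
Let $X\in\DPr$, let $U\subset B_X$ be nonempty and relatively weakly open, and let $0<\eps<1$.
\begin{itemize}
\item[(a)] For every finite-dimensional $E\subset X$ there is $x\in U$ such that $\|e+tx\|\ge(1-\eps)(\|e\|+|t|)$ for all $e\in E$ and $t\in\R$.
\item[(b)] For every nonempty relatively weak$^*$ open $V\subset B_{X^*}$ and every sign $s=\pm1$ there are $x\in U$ and $f\in V$ with $sf(x)>1-\eps$.
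\end{itemize}
\end{lemma}

\begin{proof}
(a) We may assume $E\ne\{0\}$. For $e\in S_X$ the set of $x\in B_X$ with $\|e+x\|>2-\eps/2$ is relatively weakly open, and it is weakly dense in $B_X$ by \cite[Corollary~3.4]{KShW}. Intersecting these sets over a finite $\eps/2$-net of $S_E$ we find $x\in U$ with $\|e+x\|>2-\eps$ for all $e\in S_E$. The triangle inequality now gives $\|ae+bx\|\ge a+b-\eps\max(a,b)$ for $a,b\ge0$, which implies (a).

(b) Pick $f_0\in V$ and $0<\eta<\eps$ with $\|f_0\|\le1-\eta$. There is a finite-dimensional $E$ such that every $f\in B_{X^*}$ agreeing with $f_0$ on $E$ lies in $V$. Take $x$ from (a) for $E$ and $\eta$. The functional $e+tx\mapsto f_0(e)+s(1-\eta)t$ has norm at most $1$. Let $f$ be a norm-preserving extension of it.
\end{proof}

We shall use the following part of \cite[Theorem~1.1]{H3}.

\begin{theorem}[Hamad]\label{thH}
A separable Banach space $G$ has an equivalent norm with the Daugavet property provided one of the following conditions holds.
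\begin{itemize}
\item[(a)] There is a nonempty bounded convex set $A\subset G$ such that for every sequence $(S_n)$ of slices of $A$ one can choose $a_n\in S_n$ with $(a_n)$ equivalent to the unit vector basis of $\ell_1$.
\item[(b)] There are nonempty bounded sets $A\subset G$, $K\subset G^*$ and $\delta>0$ such that
$$
\diam\{u(a): a\in U,\ u\in V\}\ge\delta
$$
for all nonempty relatively weakly open $U\subset A$ and all nonempty relatively weak$^*$ open $V\subset K$.
\end{itemize}
\end{theorem}

Next we recall the classical fact that a surjection between compact spaces has an irreducible restriction.

\begin{lemma}\label{lemI}
Let $\pi\colon Q\to B$ be a continuous surjection between compact Hausdorff spaces. There is a closed set $Q_0\subset Q$ such that $\pi(Q_0)=B$ and $\pi(G)$ has nonempty interior in $B$ for every nonempty relatively open $G\subset Q_0$.
\end{lemma}

\begin{proof}
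By compactness and Zorn's lemma there is a minimal closed set $Q_0$ with $\pi(Q_0)=B$. Then $\pi(Q_0\setminus G)$ is a proper closed subset of $B$, and its complement lies in $\pi(G)$.
\end{proof}

The last lemma is a variant of the standard approximation properties of $M$-ideals \cite{HWW}.

\begin{lemma}\label{lemM}
Let $Y$ be $M$-embedded, and let $\sigma\in Y^{**}$ with $\|\sigma\|<1$. Then $(\sigma+Y)\cap B_{Y^{**}}$ is weak$^*$ dense in $B_{Y^{**}}$.
\end{lemma}

\begin{proof}
The set in question is convex and nonempty. If it is not dense, there is $\varphi\in S_{Y^*}$ whose supremum $a$ over it is less than $1$. The nonempty convex set $D=\{\xi\in\sigma+Y:\xi(\varphi)>a\}$ then misses $B_{Y^{**}}$. Hence some $\chi\in S_{Y^{***}}$ satisfies $\chi\ge1$ on $D$. Since $\chi$ is bounded below on a half-space of $Y$ determined by $\varphi$, its restriction to $Y$ is $t\varphi$ with $t\ge0$. Thus $\chi=t\varphi+\psi$, where $\psi\in Y^\perp$ and $t+\|\psi\|=1$. But then
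$$
\inf_D\chi=ta+\psi(\sigma)\le ta+\|\psi\|\,\|\sigma\|<1,
$$
a contradiction.
\end{proof}

\section{Quotients over non-reflexive subspaces}

If a space has the Daugavet property, then every weak$^*$ slice of its dual ball has diameter $2$ \cite{KSSW}. We shall produce quotients in which one vector determines weak$^*$ slices of arbitrarily small diameter. By \v Smulian's test, the norm is Fr\'echet differentiable at such a vector.

\begin{theorem}\label{thA}
For a Banach space $Z$ the following conditions are equivalent.
\begin{itemize}
\item[(i)] $Z$ is reflexive.
\item[(ii)] Every isometric copy of $Z$ in a space with the Daugavet property is poor.
\item[(iii)] $X/Z\in\DPr$ whenever $X\in\DPr$ contains $Z$ isometrically.
\end{itemize}
If $Z$ is not reflexive, there is $X\in\DPr$ containing $Z$ isometrically such that the norm of $X/Z$ has a point of Fr\'echet differentiability. If moreover $Z$ is separable, one can take $X=C[0,1]$.
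\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is Shvidkoy's theorem \cite{Shv}, and (ii)$\Rightarrow$(iii) is trivial. So let $Z$ be non-reflexive. By a theorem of James \cite{Jam} there are $\theta>0$, $z_k\in B_Z$ and $z_n^*\in B_{Z^*}$ with
\begin{equation}\label{james}
z_n^*(z_k)=\theta\quad(n\le k),\qquad z_n^*(z_k)=0\quad(n>k).
\end{equation}
Given such sequences, define $\varphi\colon(0,1]\to B_{Z^*}$ by $\varphi(1/n)=z_n^*$ and affine interpolation. The function $t\mapsto\varphi(t)(z_k)$ is non-negative, equals $\theta$ on $[1/k,1]$ and vanishes on $(0,1/(k+1)]$.

\emph{The separable case.} Passing to subsequences we may assume that $z_n^*\to a$ weak$^*$. Then $a(z_k)=0$ for all $k$. Replacing $z_n^*$ by $(z_n^*-a)/2$ and $\theta$ by $\theta/2$, we may assume $a=0$. Put $\varphi(0)=0$. Map a Cantor subset of $(1,2]$ containing $2$ continuously onto $B_{Z^*}$, and interpolate affinely in the gaps. This extends $\varphi$ to a continuous map of $[0,2]$ onto $B_{Z^*}$. Then $Jz(t)=\varphi(t)(z)$ defines an isometry $J\colon Z\to C[0,2]$.

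Choose $x\in C[0,2]$ with $0\le x\le1$, $x(0)=1$ and $x=0$ on $[1,2]$. Since $\delta_0$ annihilates $JZ$, we have $\|x+JZ\|=1$. Let $\nu\in(JZ)^\perp$ satisfy $\|\nu\|\le1$ and $\nu(x)>1-\eps$. Let $\mu$ be the restriction of $\nu^+$ to $[0,1]$. Then $\|\mu\|>1-\eps$, so $\|\nu-\mu\|<\eps$. For every $k$,
$$
\theta\,\mu([1/k,1])\le\mu(Jz_k)=(\mu-\nu)(Jz_k)\le\eps .
$$
Hence $\mu((0,1])\le\eps/\theta$, and $\|\nu-\delta_0\|\le2\eps+2\eps/\theta$. So the weak$^*$ slices determined by $x+JZ$ have diameters tending to $0$.

\emph{The general case.} Let $Z_0$ be the closed span of the $z_k$. Let $S$ be the disjoint union of
$$
S_1=(0,1]\times B_{Z_0^\perp}\qquad\text{and}\qquad S_2=[0,1]\times B_{Z^*}.
$$
This is a locally compact space without isolated points. Define an isometry $J\colon Z\to C_b(S)$ by
$$
Jz(t,\omega)=\tfrac12\bigl(\varphi(t)+\omega\bigr)(z)\ \text{ on }S_1,\qquad Jz(t,\omega)=\omega(z)\ \text{ on }S_2 .
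$$
Note that $JZ_0\subset C_0(S)$. Let $x$ be the indicator function of $S_1$, and let $X$ be the closure of $C_0(S)+\R x+JZ$ in $C_b(S)$.

The usual argument shows that $X\in\DPr$. Let $u\in S_X$, $v\in B_X$ and $\eps>0$. For some sign $s$ the open set $\{su>1-\eps\}$ is nonempty. Choose disjointly supported $b_n\in C_0(S)$ with supports in this set, $b_n\ge0$ and $\|b_n\|=1$. Then $v_n=v+b_n(s-v)$ belongs to $B_X$, $v_n\to v$ weakly, and $\|u+v_n\|>2-\eps$. By the slice characterisation \cite[Lemma~2.2]{KSSW}, $X\in\DPr$.

Let $a\in B_{Z_0^\perp}$ be the weak$^*$ limit of $(z_n^*)$ along a free ultrafilter. The limit of the evaluations at $(1/n,-a)\in S_1$ along the same ultrafilter annihilates $JZ$ and is $1$ at $x$. Hence $\|x+JZ\|=1$.

Now let $\nu\in B_{X^*}$ annihilate $JZ$ and satisfy $\nu(x)>1-\eps$. Extend it to $C_b(S)$ with the same norm, and put $\mu(u)=\nu^+(xu)$. As before, $\|\nu-\mu\|<\eps$ and $\mu(Jz_k)\le\eps$. If $u\in B_{C_0(S)}$ has compact support, then $|u|\le(2/\theta)Jz_k$ on $S_1$ for large $k$. Therefore
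\begin{equation}\label{smallC0}
\|\nu|_{C_0(S)}\|\le\eps+2\eps/\theta .
\end{equation}
Consider $w=u+\alpha x+Jz$ with $u\in C_0(S)$ and $\|w\|\le1$. Comparing the values of $w$ at $(t,\omega),(t,-\omega)\in S_1$ and letting $t\to0$, we get $|\omega(z)|\le2$ for all $\omega\in B_{Z_0^\perp}$. That is, $\dist(z,Z_0)\le2$. Moving an element of $JZ_0$ into $u$, we may assume $\|z\|\le3$. Then $|\alpha|\le4$, again by letting $t\to0$, and so $\|u\|\le8$. If $\nu'$ is another functional with the properties of $\nu$, then \eqref{smallC0} gives
$$
|(\nu-\nu')(w)|\le16(\eps+2\eps/\theta)+4\eps .
$$
Such $w$ are dense in $B_X$. So once more the slices determined by $x+JZ$ have diameters tending to $0$. In particular (iii) fails.
\end{proof}

\begin{remark}\label{remL1}
There is an isomorphic counterpart inside $L_1$. A non-reflexive subspace $E\subset L_1$ contains a complemented copy of $\ell_1$ \cite{KP}, so it is isomorphic to $E\oplus\ell_1$. Let $E_0\subset L_1$ be a copy of $\ell_1$ with $L_1/E_0\notin\DPr$ \cite[Corollary~6.11]{KShW}. The quotient of $L_1=L_1\oplus_1L_1$ over $E\oplus E_0$ has $L_1/E_0$ as an $\ell_1$-summand, and hence fails the Daugavet property. Thus every non-reflexive subspace of $L_1$ has an isomorphic copy in $L_1$ for which the answer to \pel's question is negative.
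\end{remark}

\section{Quotients that can be renormed}

\begin{theorem}\label{thB}
Let $X\in\DPr$ be separable, and let $Z\subset X$ be a subspace. Assume that
\begin{itemize}
\item[(a)] $Z$ contains no copy of $\ell_1$, or
\item[(b)] $Z$ is isomorphic to a subspace of the dual of an $M$-embedded space.
\end{itemize}
Then $X/Z$ has an equivalent norm with the Daugavet property.
\end{theorem}

\subsection{Subspaces without copies of $\ell_1$}

\begin{proof}[Proof of Theorem~\ref{thB} in case {\rm(a)}]
We check condition (a) of Theorem~\ref{thH} for $A=q(B_X)$. Let $(S_n)$ be slices of $A$. The sets $B_X\cap q^{-1}(S_n)$ are nonempty and relatively weakly open in $B_X$. Enumerate the pairs $(n,k)$ and apply Lemma~\ref{lemD}(a) repeatedly. This gives $x_{n,k}\in B_X$ with $qx_{n,k}\in S_n$ such that
$$
\Bigl\|\sum_{n,k}t_{n,k}x_{n,k}\Bigr\|\ge\frac34\sum_{n,k}|t_{n,k}|
$$
for all finitely supported scalars. Suppose that none of the sequences $(qx_{n,k})_n$ is equivalent to the basis of $\ell_1$. Then for each $k$ there are a finite sum $v_k=\sum_nt_{n,k}x_{n,k}$ with $\sum_n|t_{n,k}|=1$ and a vector $z_k\in Z$ with $\|v_k-z_k\|<1/2$. The sequence $(z_k)$ is bounded, and $\|\sum_kc_kz_k\|\ge\frac14\sum_k|c_k|$ for all finitely supported $(c_k)$. This contradicts (a).
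\end{proof}

\subsection{Subspaces of duals of $M$-embedded spaces}

Now let $j\colon Z\to Y^*$ be an isomorphic embedding, where $Y$ is $M$-embedded. Replacing $Y$ by a separable subspace that norms $jZ$, we may assume that $Y$ is separable. Indeed, subspaces of $M$-embedded spaces are $M$-embedded. Moreover such spaces are Asplund, so $Y^*$ is separable as well \cite[Theorems~III.1.6 and~III.3.1]{HWW}. We normalise $j$ so that
$$
2\|z\|\le\|jz\|\le C\|z\|\qquad(z\in Z),
$$
and write $B=B_{Y^{**}}$. Consider the compact metrisable sets
\begin{align*}
P&=\{(f,\sigma)\in B_{X^*}\times\tfrac12B:\ f|_Z=j^*\sigma\},\\
Q&=\{(g,\beta)\in CB_{X^*}\times B:\ g|_Z=j^*\beta\}.
\end{align*}
By the Hahn--Banach theorem, the first coordinate maps $P$ onto $B_{X^*}$ and the second coordinate maps $Q$ onto $B$. Let $P_0\subset P$ and $Q_0\subset Q$ be the sets provided by Lemma~\ref{lemI} for these two maps. Put
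\begin{align*}
\Omega&=\{(f,\sigma,g,\beta)\in P_0\times Q_0:\ \sigma-\beta\in Y\},\\
H&=\conv\{f-g:\ (f,\sigma,g,\beta)\in\Omega\}\subset X^* .
\end{align*}
The functional $f$ will supply the oscillation required in Theorem~\ref{thH}, while $g$ will cancel $f$ on $Z$ up to an element of $j^*Y$. The first lemma says that these two tasks do not interfere.

\begin{lemma}\label{lemStep}
Let $\omega=(f,\sigma,g,\beta)\in\Omega$, and let $N$ be a neighbourhood of $\omega$ in $P_0\times Q_0$. Let $U\subset B_X$ be nonempty and relatively weakly open, $s=\pm1$ and $0<\eps<1$. Then there are $(f',\sigma',g',\beta')\in\Omega\cap N$ and $x\in U$ with
$$
sf'(x)>1-\eps,\qquad|g'(x)-g(x)|<\eps .
$$
\end{lemma}

\begin{proof}
We may assume $N=N_1\times N_2$ with open factors. The image of $N_1$ in $B_{X^*}$ has nonempty interior. So Lemma~\ref{lemD}(b) yields $(f',\sigma')\in N_1$ and $x\in U$ with $sf'(x)>1-\eps$. The set
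$$
\{(g',\beta')\in N_2:\ |g'(x)-g(x)|<\eps\}
$$
is open in $Q_0$ and contains $(g,\beta)$. Hence its image in $B$ has nonempty interior. Since $\|\sigma'\|\le1/2$, this image meets $\sigma'+Y$ by Lemma~\ref{lemM}.
\end{proof}

Repeating this step along a decreasing sequence of open sets, and then averaging, we make the change on $Z$ small in norm.

\begin{lemma}\label{lemChain}
Let $\omega=(f,\sigma,g,\beta)\in\Omega$, let $W$ be a convex weak$^*$ neighbourhood of $0$ in $X^*$, $s=\pm1$ and $0<\eps<1$. Let $U\subset B_X$ be nonempty and relatively weakly open, and suppose that $|g(x)-\gamma|<\eps$ on $U$ for some $\gamma\in\R$. Then there are $h\in H$ and a nonempty relatively weakly open $U'\subset U$ such that
\begin{itemize}
\item[(a)] $h-(f-g)\in W$;
\item[(b)] $\|(h-(f-g))|_Z\|<\eps$;
\item[(c)] $s(h(x)+\gamma)>1-3\eps$ for all $x\in U'$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(N_k)$ be a decreasing base of neighbourhoods of $\omega$ in $P_0\times Q_0$, chosen so that $f'-g'\in f-g+W$ for all $(f',\sigma',g',\beta')\in N_1$. Put $U_0=U$. Given $U_{k-1}$, apply Lemma~\ref{lemStep} to $\omega$, $N_k$ and $U_{k-1}$. We obtain $\omega_k=(f_k,\sigma_k,g_k,\beta_k)\in\Omega\cap N_k$ and $x_k\in U_{k-1}$ with $sf_k(x_k)>1-\eps$ and $|g_k(x_k)-\gamma|<2\eps$. So the relatively weakly open set
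$$
U_k=\{x\in U_{k-1}:\ s\bigl((f_k-g_k)(x)+\gamma\bigr)>1-3\eps\}
$$
contains $x_k$, and the induction continues.

Since $\omega_k\to\omega$, we have $\sigma_k-\beta_k\to\sigma-\beta$ in the weak$^*$ topology of $Y^{**}$. All these elements belong to $Y$, so this is weak convergence in $Y$. By Mazur's theorem there are convex coefficients $\lambda_1,\dots,\lambda_n$ with
$$
\Bigl\|\sum_{k=1}^n\lambda_k(\sigma_k-\beta_k)-(\sigma-\beta)\Bigr\|<\eps/C .
$$
Put $h=\sum_{k=1}^n\lambda_k(f_k-g_k)$ and $U'=U_n$. Then (a) and (c) hold by convexity, and (b) follows on applying $j^*$ to the last inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB} in case {\rm(b)}]
We check condition (b) of Theorem~\ref{thH}, with $\delta=1$, for
$$
A=q(B_X),\qquad K=Z^\perp\cap\{h+k:\ h\in H,\ k\in X^*,\ \|k\|<1\}.
$$
Both sets are bounded. To see that $K\ne\emptyset$, take any $(f,\sigma)\in P_0$ and choose $g$ with $(g,\sigma)\in Q_0$; then $f-g\in H\cap Z^\perp$.

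Let $U\subset A$ and $V\subset K$ be nonempty and relatively open in the weak and the weak$^*$ topology, respectively. Fix $u=h+k\in V$, where $\|k\|<1$ and
$$
h=\sum_{i=1}^m\lambda_i(f_i-g_i)
$$
is a convex combination with $\omega_i=(f_i,\sigma_i,g_i,\beta_i)\in\Omega$. Choose a convex weak$^*$ neighbourhood $W$ of $0$ with $K\cap(u+W+W)\subset V$. Choose $0<\eps<\min(1/10,1-\|k\|)$ with $\eps B_{X^*}\subset W$. Finally fix $y\in B_X$ with $qy\in U$, and put
$$
U_0=\{x\in B_X:\ qx\in U,\ |k(x-y)|<\eps,\ |g_i(x-y)|<\eps\text{ for }i\le m\}.
$$

Let $s=\pm1$. Apply Lemma~\ref{lemChain} successively to $\omega_1,\dots,\omega_m$, with $\gamma=g_i(y)$ at the $i$th step. Start with $U_0$, and at each later step use the open set produced by the preceding one. Let $h_s\in H$ be the combination of the resulting functionals with coefficients $\lambda_i$, and let $x_s$ be a point of the last open set. Then $x_s\in U_0$ and
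$$
h_s-h\in W,\qquad\|(h_s-h)|_Z\|<\eps,\qquad s\Bigl(h_s(x_s)+\sum_i\lambda_ig_i(y)\Bigr)>1-3\eps .
$$
Extend $(h-h_s)|_Z$ to $k_s\in X^*$ with $\|k_s\|<\eps$, and put $u_s=h_s+k+k_s$. This functional agrees with $u$ on $Z$, so it annihilates $Z$. Since $\|k+k_s\|<1$, it belongs to $K$. Since $u_s-u\in W+W$, it belongs to $V$. The number $c=\sum_i\lambda_ig_i(y)-k(y)$ does not depend on $s$, and
$$
s\bigl(u_s(x_s)+c\bigr)>1-5\eps .
$$
Adding these inequalities for the two signs, we get
$$
u_{+1}(qx_{+1})-u_{-1}(qx_{-1})>2-10\eps>1 .
$$
As $qx_{\pm1}\in U$, this is the required estimate.
\end{proof}

The hypotheses on $Z$ in Theorem~\ref{thB} are isomorphic invariants, so the theorem can be iterated.

\begin{corollary}\label{corChain}
Let $X\in\DPr$ be separable, and let $\{0\}=Z_0\subset Z_1\subset\dots\subset Z_n$ be subspaces of $X$ such that each $Z_i/Z_{i-1}$ satisfies {\rm(a)} or {\rm(b)} of Theorem~\ref{thB}. Then $X/Z_n$ has an equivalent norm with the Daugavet property. In particular, it contains $\ell_1$, fails the RNP and does not embed into a space with an unconditional basis.
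\end{corollary}

\section{Applications to the geometry of $L_1$}

We first return to \pel's question. The following corollary should be compared with Remark~\ref{remL1}.

\begin{corollary}\label{corU}
Let $E\subset L_1$ be a subspace that has an unconditional basis or, more generally, embeds isomorphically into $H^1$. Then $L_1/E$ is isomorphic to a space with the Daugavet property.
\end{corollary}

\begin{proof}
Let $A$ be the disc algebra. The space $C(\T)/A$ is $M$-embedded \cite[Example~III.1.4]{HWW}, and its dual $H^1_0$ is isomorphic to $H^1$. In view of Theorem~\ref{thB} it remains to recall why a subspace of $L_1$ with an unconditional basis $(e_n)$ embeds into $H^1$.

After a small perturbation, $e_n$ is constant on the dyadic intervals of length $2^{-k_n}$, where $k_1<k_2<\cdots$. Let $r_k$ be the Rademacher function that takes the values $1$ and $-1$ on the two halves of each dyadic interval of length $2^{-k}$. The Haar square function of $\sum a_ne_nr_{k_n}$ is $(\sum a_n^2e_n^2)^{1/2}$. By unconditionality and Khintchine's inequality, its integral is equivalent to $\|\sum a_ne_n\|_1$. Hence $E$ embeds into the dyadic Hardy space, which is isomorphic to $H^1$ by Maurey's theorem \cite{Mau}.
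\end{proof}

For subspaces of $\ell_1$ one can recover $L_1$ itself in the quotient. The reason is that such a subspace is normed by a set of functionals that is compact on any prescribed Hilbert ball. In the proof we leave gaps between blocks of coordinates and add up three staggered constructions. This device is in the spirit of the blocking technique of Johnson and Zippin \cite{JZ}.

\begin{prop}\label{propC}
Let $Z$ be a subspace of a Banach space $X$. Let $E_1,E_2,\dots$ be finite-dimensional spaces, and let $j\colon Z\to(\bigoplus E_i)_{\ell_1}$ be an operator with $\|z\|\le\|jz\|\le C\|z\|$. Let $R$ be an operator from a Hilbert space into $X$. Then there is a set $\Gamma\subset3CB_{X^*}$ such that $R^*\Gamma$ is relatively norm compact and for every $z\in Z$ some $g\in\Gamma$ satisfies $g(z)\ge\|z\|/2$.
\end{prop}

\begin{proof}
The dual ball of $(\bigoplus E_i)_{\ell_1}$ is $B=\prod_iB_{E_i^*}$ with the product topology. The second coordinate maps the compact set
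$$
Q=\{(g,\beta)\in CB_{X^*}\times B:\ g|_Z=j^*\beta\}
$$
onto $B$. Let $Q_0$ be as in Lemma~\ref{lemI}. Call an open set $G\subset Q_0$ \emph{$n$-full} if there is $b\in\prod_{i\le n}B_{E_i^*}$ such that every $\beta\in B$ beginning with $b$ is the second coordinate of a point of $G$. We need two facts about a nonempty open set $G\subset Q_0$.

First, $G$ is $n$-full for all large $n$, because its image in $B$ has nonempty interior.

Second, for every $\eta>0$ there is a nonempty open subset of $G$ on which the vectors $R^*g$ lie in a closed ball of radius $\eta$. Indeed, let $m$ be the supremum of $\|R^*g\|$ on $G$, and pick $(g_0,\beta_0)\in G$ with $\|R^*g_0\|^2>m^2-\eta^2/2$. The condition $\langle R^*g,R^*g_0\rangle>m^2-\eta^2/2$ defines a nonempty open subset of $G$, and on it $\|R^*g-R^*g_0\|^2\le\eta^2$.

Fix finite sets $D_i\subset B_{E_i^*}$ with $\max_{d\in D_i}d(e)\ge\frac78\|e\|$ for all $e\in E_i$. We construct integers $0=n_0<n_1<\cdots$ and open sets $G^l_s\subset Q_0$, indexed by $l\in\{0,1,2\}$ and by the words $s\in\prod_{i\le n_k}D_i$, $k\ge0$. We start with $G^l_\emptyset=Q_0$, which is $0$-full. For $k\ge1$ and words $s$ of length $n_k$ we require the following.
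\begin{itemize}
\item[(a)] $G^l_s$ is $n_k$-full and contained in $G^l_t$, where $t$ is the initial segment of $s$ of length $n_{k-1}$.
\item[(b)] If $l\equiv k\pmod3$, the vectors $R^*g$ with $(g,\beta)\in G^l_s$ lie in a closed ball of radius $1/k$.
\item[(c)] If $l\not\equiv k\pmod3$, then $\|\beta_i-s_i\|<1/8$ for all $(g,\beta)\in G^l_s$ and $n_{k-1}<i\le n_k$.
\end{itemize}
At step $k$ begin with the index $l\equiv k$. For each of the finitely many words $t$ of length $n_{k-1}$, use the second fact to choose a nonempty open subset of $G^l_t$ as in (b). By the first fact there is $n_k>n_{k-1}$ such that all these subsets are $n_k$-full. Let $G^l_s$ be the subset chosen for $t$, for every extension $s$ of $t$. For each of the other two indices $l$ put
$$
G^l_s=\{(g,\beta)\in G^l_t:\ \|\beta_i-s_i\|<1/8\text{ for }n_{k-1}<i\le n_k\}.
$$
If $b$ witnesses that $G^l_t$ is $n_{k-1}$-full, then $b$ followed by $s_{n_{k-1}+1},\dots,s_{n_k}$ witnesses that $G^l_s$ is $n_k$-full. This completes the construction.

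For an infinite word $s\in\prod_iD_i$ and each $l$, compactness provides a point $(g^l_s,\beta^l_s)$ that belongs to the closure of $G^l_t$ for all initial segments $t$ of $s$ of lengths $n_k$. Put
$$
\Gamma=\Bigl\{g^0_s+g^1_s+g^2_s:\ s\in\prod_iD_i\Bigr\}\subset3CB_{X^*}.
$$
Closed balls in a Hilbert space are weakly closed. So by (b), for every $k\equiv l$ the vectors $R^*g^l_s$ are covered by finitely many balls of radius $1/k$. Hence $R^*\Gamma$ is relatively compact.

Let $z\in Z$ and $jz=(e_i)$. Choose $s$ with $s_i(e_i)\ge\frac78\|e_i\|$ for all $i$. By (c), for each $i$ two of the three numbers $(\beta^l_s)_i(e_i)$ are at least $\frac34\|e_i\|$. The third is at least $-\|e_i\|$. Therefore
$$
(g^0_s+g^1_s+g^2_s)(z)=\sum_i\sum_{l=0}^2(\beta^l_s)_i(e_i)\ge\frac12\|jz\|\ge\frac12\|z\| .\qedhere
$$
\end{proof}

\begin{theorem}\label{thC}
Let $X$ be a Banach space and $T\colon L_1\to X$ an isomorphic embedding. Let $Z\subset X$ be $C$-isomorphic to a subspace of $\ell_1$ or, more generally, of an $\ell_1$-sum of finite-dimensional spaces. Then there is a subspace $V\subset L_1$, isometric to $L_1$, such that
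$$
\dist(Tv,Z)\ge\frac{\|Tv\|}{12C+2}\qquad(v\in V).
$$
In particular, $X/Z$ contains a copy of $L_1$.
\end{theorem}

\begin{proof}
We may assume that $\|v\|_1\le\|Tv\|$ for all $v$. Apply Proposition~\ref{propC} with $R$ the restriction of $T$ to $L_2$. We obtain a set $\Gamma$ for which $T^*\Gamma\subset L_\infty$ is relatively compact in $L_2$.

For a fixed measurable set $A$ we have $\chi_Ar_k\to0$ weakly in $L_2$, and hence uniformly on $T^*\Gamma$. So we can choose $k_1<k_2<\cdots$ with the following property. Let $\Sigma_n$ be the algebra generated by $r_{k_1},\dots,r_{k_n}$, with $\Sigma_0$ trivial. Then
$$
\Bigl|\int_A\phi\,r_{k_n}\Bigr|\le2^{-n-2}|A|
$$
for every $n\ge1$, every atom $A$ of $\Sigma_{n-1}$ and every $\phi\in T^*\Gamma$. This says that
$$
\|\mathbb E(\phi|\Sigma_n)-\mathbb E(\phi|\Sigma_{n-1})\|_\infty\le2^{-n-2},
$$
and so $\|\mathbb E(\phi|\Sigma_n)-\int\phi\|_\infty\le1/4$ for all $n$. Let $\Sigma$ be the $\sigma$-algebra generated by all the $r_{k_n}$. By density it follows that
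\begin{equation}\label{flat}
|g(Tv)|\le\tfrac14\|v\|_1\le\tfrac14\|Tv\|
\end{equation}
for all $g\in\Gamma$ and all $v\in L_1(\Sigma)$ with $\int v=0$.

Let $V$ consist of the functions $r_{k_1}u$, where $u\in L_1$ is measurable with respect to $r_{k_2},r_{k_3},\dots$. This space is isometric to $L_1$, and \eqref{flat} applies to its elements. Let $v\in V$ and $z\in Z$, and choose $g\in\Gamma$ with $g(z)\ge\|z\|/2$. Then
$$
3C\|z-Tv\|\ge g(z-Tv)\ge\tfrac12\|z\|-\tfrac14\|Tv\|\ge\tfrac14\|Tv\|-\tfrac12\|z-Tv\| .
$$
Rearranging gives the theorem.
\end{proof}

\begin{corollary}\label{corT}
If $E\subset L_1$ is isomorphic to a subspace of $\ell_1$, then $L_1/E$ contains a copy of $L_1$. More generally, no Banach space containing $L_1$ has a subspace isomorphic to $\ell_1$ whose quotient fails to contain $L_1$.
\end{corollary}

By Talagrand's example \cite{Tal}, one cannot replace $\ell_1$ here by an arbitrary $\ell_1$-sum of spaces isomorphic to $\ell_1$.

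\section{Some open questions}

1. For which separable spaces $Z$ is $X/Z$ isomorphic to a space with the Daugavet property for all separable $X\in\DPr$ containing $Z$? Does an unconditional basis suffice without the assumption that $Z$ embeds into $L_1$?

2. Does $L_1/E$ contain $L_1$ whenever $E\subset L_1$ embeds into $H^1$? A positive answer would include both Bourgain's theorem \cite{B83} and the first statement of Corollary~\ref{corT}. Our methods give only Corollary~\ref{corU}.

3. In the situation of Theorem~\ref{thB}, does $X$ have an equivalent norm with the Daugavet property for which $Z$ is poor?

\end{document}
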